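\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\seq}[1]{\left( #1\right)}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{On the optimal discrepancy bound from pair correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11K38; Secondary 11K06}
\keywords{Pair correlation, discrepancy, extremal point sets}

\begin{document}

\begin{abstract}
Consider $N$ points in $[0,1)$ such that, for $s=1,\ldots,K$, the number of ordered pairs at distance less than $s/N$ differs from the Poissonian value $2sN$ by at most $2sF$. We show that for every $K\leq N/2$ their star-discrepancy satisfies
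\begin{equation*}
ND_N^*\leq \frac12\sqrt{NF+\frac{N(2N+F)}{K}}+\frac1\pi\sqrt N\log N+O(\sqrt N).
\end{equation*}
Earlier bounds of Grepstad and Larcher and of Cohen do not go below $N^{4/5}$ and $N^{2/3}$, respectively. We also show that our bound is attained up to a factor $1+o(1)$ whenever $K\to\infty$ and $3\leq F=o(N)$. In particular, the logarithm is necessary and both constants are best possible.
\end{abstract}

\maketitle

\section{Introduction}
The study of pair correlations of sequences modulo one was popularized by Rudnick and Sarnak \cite{rudnick}. For a sequence $\seq{x_n}_{n\geq1}$ in $[0,1)$, put
\begin{equation*}
P_N(s):=\#\left\{1\leq l\neq m\leq N\,:\,\norm{x_l-x_m}<\frac sN\right\},
\end{equation*}
where $\norm{x}$ is the distance from $x$ to $\bz$. The pair correlations are called \emph{Poissonian} if $P_N(s)/N\to2s$ for each $s>0$. Aistleitner, Lachmann and Pausinger \cite{alp} and Grepstad and Larcher \cite{gl} proved that this property forces uniform distribution. In other words, it forces the \emph{discrepancy}
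\begin{equation*}
D_N:=\sup_I\left|\frac1N\#\{1\leq n\leq N\,:\,x_n\in I\}-|I|\right|
\end{equation*}
to tend to zero, where $I$ runs through the subintervals of $[0,1)$. Restricting $I$ to the intervals $[0,a)$ gives the \emph{star-discrepancy} $D_N^*\leq D_N$.

The Poissonian property alone says nothing about the rate of decay. The discrepancy can be $O(N^{-1}\log N)$ \cite{porath,tzz}, and it can tend to zero arbitrarily slowly \cite{tzz}. To obtain a rate, Grepstad and Larcher assumed that
\begin{equation}
\max_{s=1,\ldots,K}\left|\frac{P_N(s)}{2s}-N\right|\leq F
\label{eq:Fcond}
\end{equation}
for $K\leq N/2$, with $F=F(K,N)$ increasing in $K$. They showed that
\begin{equation*}
ND_N^*\leq5\max\left(N^{4/5},\sqrt{N\cdot F(K^2,N)}\right)
\end{equation*}
if $N$ is large and $\min(N^{2/5}/2,N/F(K^2,N))\leq K\leq N^{2/5}$. Related estimates are due to Steinerberger \cite{stein} and Wei\ss{} \cite{weiss}. The strongest general bound we know of is that of Cohen \cite[Theorem 6]{cohen}, by which \eqref{eq:Fcond} implies
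\begin{equation}
ND_N\ll\sqrt{NF}+\frac N{\sqrt K}+K.
\label{eq:cohen}
\end{equation}
The right hand side is always at least $N^{2/3}$. At the endpoint $K=\floor{N/2}$ one may also use an inequality of Cassels \cite{cassels}, which compares the discrepancy of a point set with that of its differences. It gives $ND_N\ll\sqrt{N(F+1)}\log N$.

In this paper we determine how large the discrepancy can be under \eqref{eq:Fcond}. The answer is given by
\begin{equation*}
H(N,K,F):=\frac12\sqrt{NF+\frac{N(2N+F)}K}+\frac1\pi\sqrt N\log N.
\end{equation*}
Our first result is the upper bound. Like \eqref{eq:cohen}, it needs only one side of \eqref{eq:Fcond}.

\begin{theorem}
Let $N$ and $K$ be integers with $1\leq K\leq N/2$, and let $F\geq0$. If $x_1,\ldots,x_N\in[0,1)$ satisfy $P_N(s)\leq2s(N+F)$ for $s=1,\ldots,K$, then
\begin{equation*}
ND_N^*\leq ND_N\leq H(N,K,F)+O(\sqrt N),
\end{equation*}
with an absolute implied constant.
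\label{thm:upper}
\end{theorem}

Our second result says that this bound is attained, even under the two-sided condition and with any given initial points.

\begin{theorem}
For every $\eps>0$ and every integer $r\geq0$ there is a $K_0$ with the following property. Let $N$ and $K$ be integers, and suppose that
\begin{equation*}
K_0\leq K\leq N/2\qquad\text{and}\qquad3\leq F\leq N/K_0.
\end{equation*}
Then any $x_1,\ldots,x_r\in[0,1)$ can be extended to points $x_1,\ldots,x_N\in[0,1)$ which satisfy \eqref{eq:Fcond} and
\begin{equation*}
ND_N^*\geq(1-\eps)H(N,K,F).
\end{equation*}
\label{thm:lower}
\end{theorem}

Some lower bound on $F$ is needed here, since $P_N(s)\leq N(N-1)$ rules out $F<1$ when $K=N/2$. Small values of $F$ are the main difficulty. The logarithmic term in $H$ matters only when $F\ll(\log N)^2$, whereas for random points $P_N(1)$ already fluctuates by about $\sqrt N$.

Combining the two theorems gives the following.

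\begin{corollary}
For $1\leq K\leq N/2$ and $3\leq F\leq N$, let $\Delta(N,K,F)$ be the supremum of $ND_N^*$ over all $x_1,\ldots,x_N$ satisfying \eqref{eq:Fcond}.
\begin{enumerate}
\item[(i)] We have $\Delta(N,K,F)/H(N,K,F)\to1$ uniformly as $\min(K,N/F)\to\infty$.
\item[(ii)] For all sufficiently large $N$, uniformly in $K$ and $F$,
\begin{equation*}
\Delta(N,K,F)\asymp\sqrt{NF}+\frac N{\sqrt K}+\sqrt N\log N.
\end{equation*}
\item[(iii)] Let $N/2\geq K_N\to\infty$ and $3\leq F_N=o(N)$. There is an infinite sequence for which, along infinitely many $N$, condition \eqref{eq:Fcond} holds with $K=K_N$ and $F=F_N$, and $ND_N^*\sim H(N,K_N,F_N)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) and the upper bound in (ii) are immediate. For the lower bound in (ii), apply Theorem \ref{thm:lower} with $\eps=1/2$ and $r=0$ to the parameters $\max(K,K_0)$ and $\min(F,N/K_0)$. This strengthens \eqref{eq:Fcond} and changes $H$ by a bounded factor. For (iii), suppose that the first $N_{j-1}$ terms have been chosen. Extend them to $N_j$ terms by Theorem \ref{thm:lower}, with $\eps=1/j$, $r=N_{j-1}$ and $N_j$ large. Theorem \ref{thm:upper} gives the matching upper bound.
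\end{proof}

When $K$ or $N/F$ stays bounded, we determine only the order of $\Delta(N,K,F)$. Nothing is claimed in (iii) about the remaining values of $N$. We also point out that the constants in $H$ are tied to the use of integer $s$ in \eqref{eq:Fcond}: our examples lie on or very near the lattice $N^{-1}\bz$, and they contain repeated points.

Throughout, $e(x):=e^{2\pi ix}$.

\section{Proof of Theorem \ref{thm:upper}}
We allow an additive error as well, as in \cite{cassels,cohen}. Suppose that $G\geq0$ and
\begin{equation*}
P_N(s)\leq2s(N+F)+2G\quad\text{ for }s=1,\ldots,K,
\end{equation*}
and put
\begin{equation*}
Y:=\sqrt{N+G},\qquad X:=\sqrt{NF+\frac{N(2Y^2+F)}K}\geq2Y.
\end{equation*}
We will show that
\begin{equation}
ND_N\leq\mathcal B+O(Y),\qquad\text{where }\mathcal B:=\frac X2+\frac2\pi Y\log\left(2+\frac NX\right).
\label{eq:general}
\end{equation}
For $G=0$ we have $N/X\leq\sqrt N/2$, so this implies Theorem \ref{thm:upper}. All implied constants in this section are absolute. We may assume that $N\geq4$ and $X<2N$, as \eqref{eq:general} is trivial otherwise. Then $F\leq X^2/N<4N\leq4Y^2$.

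As in \cite{stein2,cohen}, we begin by testing the pair correlations against a triangle function. Let
\begin{equation*}
z_k:=\sum_{n=1}^Ne(kx_n),\qquad\sigma(u):=\left(\frac{\sin\pi u}{\pi u}\right)^2.
\end{equation*}
For $0<t\leq K/N$, the function $t^{-1}\max(0,1-\norm x/t)$ has Fourier coefficients $\sigma(kt)$. Summing it over all differences $x_l-x_m$ and writing $S=Nt$, we get
\begin{equation*}
\sum_{k\in\bz}\sigma(kt)|z_k|^2=\frac1t\left(N+\frac1S\int_0^SP_N(u)\,du\right).
\end{equation*}
We have $P_N(u)\leq P_N(\lceil u\rceil)$ and $\int_0^S2\lceil u\rceil\,du=S^2+S+\{S\}(1-\{S\})$, where $\{S\}$ is the fractional part. Removing the term $k=0$ therefore gives
\begin{equation}
\sum_{k\neq0}\sigma(kt)|z_k|^2\leq NF+\frac{2Y^2+F}t+\frac{5\{Nt\}}{t^2}.
\label{eq:fejer}
\end{equation}

The bound \eqref{eq:cohen} comes from a single value of $t$. We average over $t$ instead. Let
\begin{equation*}
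t_0:=\frac1N\min\left(K,\floor{\frac{NY}X}\right),\qquad M:=\left\lceil\frac NY+\frac1{t_0}\right\rceil,\qquad t_1:=\frac1{4M}.
\end{equation*}
Since $NY/X>Y/2\geq1$, the number $Nt_0$ is a positive integer. Moreover $M\ll N$, and
\begin{equation}
t_0\leq\frac YX,\qquad\frac1{t_0}\leq\frac NK+\frac{2X}Y,\qquad1\leq Mt_0\leq2+\frac NX.
\label{eq:params}
\end{equation}
Let $\nu$ be the measure of total mass $1/(2X)$ which consists of the density $1/(\pi Y)$ on $[t_1,t_0]$ and an atom at $t_0$. The atom is positive by \eqref{eq:params}. Define
\begin{equation*}
w(k):=\int\sigma(kt)\,d\nu(t).
\end{equation*}
We integrate \eqref{eq:fejer} against $\nu$. The last term of \eqref{eq:fejer} vanishes at $t_0$, so
\begin{equation*}
\sum_{k\neq0}w(k)|z_k|^2\leq\frac1{2X}\left(NF+\frac{2Y^2+F}{t_0}\right)+\frac{2Y^2+F}{\pi Y}\log(4Mt_0)+O\left(\frac MY\right).
\end{equation*}
By \eqref{eq:params}, the first bracket is at most $X^2+12XY$. Also
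\begin{equation*}
F\log(4Mt_0)\leq\frac{X^2}N\log\left(8+\frac{4N}X\right)\ll N\leq Y^2.
\end{equation*}
Hence
\begin{equation}
\sum_{k\neq0}w(k)|z_k|^2\leq\mathcal B+O(Y).
\label{eq:primal}
\end{equation}

Now let $I$ be an arc of length $a$ in $\br/\bz$. Selberg's majorant (see \cite[Chapter 1]{mont}) is a trigonometric polynomial $\Psi(x)=\sum_{|k|\leq M}c_ke(kx)$ such that $g:=\Psi-\one_I$ is nonnegative and has integral $1/(M+1)$. In particular,
\begin{equation}
|c_k|\leq\frac{|\sin\pi ka|}{\pi|k|}+\frac1M\ll\frac1{|k|}\quad\text{ for }0<|k|\leq M.
\label{eq:ck}
\end{equation}
The Fourier coefficients of $g$ are bounded by $1/M$ for $|k|\leq M$ and by $1/|k|$ for $|k|>M$. Thus $\int g^2\ll1/M$, and
\begin{equation}
\sum_{k\neq0}|c_k|^2\leq\int_0^1(\one_I-a+g)^2\leq\frac14+O\left(\frac1M\right).
\label{eq:cl2}
\end{equation}
We claim that
\begin{equation}
\sum_{0<|k|\leq M}\frac{|c_k|^2}{w(k)}\leq\mathcal B+O(Y).
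\label{eq:dual}
\end{equation}

Suppose first that $|k|\leq1/(2t_0)$. As $\sigma$ decreases on $[0,1/2]$, we have
\begin{equation*}
\frac1{w(k)}\leq\frac{2X}{\sigma(kt_0)}=2X\left(1+O(k^2t_0^2)\right).
\end{equation*}
By \eqref{eq:params}, \eqref{eq:ck} and \eqref{eq:cl2}, these $k$ contribute at most $X/2+O(Xt_0)=X/2+O(Y)$.

Suppose next that $1/(2t_0)<|k|\leq M$. From $\int_0^\infty\sigma(kt)\,dt=1/(2|k|)$ we get
\begin{equation*}
w(k)\geq\frac1{\pi Y}\left(\frac1{2|k|}-t_1-\frac1{\pi^2k^2t_0}\right)=\frac1{2\pi Y|k|}\left(1-\frac{|k|}{2M}-\frac2{\pi^2|k|t_0}\right).
\end{equation*}
The last bracket is at least $1/2-4/\pi^2>0$, so its reciprocal is $1+O(|k|/M+1/(|k|t_0))$. By \eqref{eq:ck}, these $k$ contribute at most
\begin{equation*}
\frac{2Y}\pi\sum_{1/(2t_0)<k\leq M}\frac{1-\cos2\pi ka}k+O(Y)\leq\frac{2Y}\pi\log(Mt_0)+O(Y).
\end{equation*}
Here we used that the sum of $k^{-1}\cos2\pi ka$ over any interval of positive integers is bounded below. Indeed, the terms with $k\norm a\leq1/4$ are nonnegative, and the others sum to $O(1)$ by partial summation. This proves \eqref{eq:dual}.

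By \eqref{eq:primal}, \eqref{eq:dual} and the Cauchy--Schwarz inequality,
\begin{equation*}
\#\{1\leq n\leq N\,:\,x_n\in I\}-Na\leq\frac N{M+1}+\sum_{0<|k|\leq M}|c_kz_k|\leq\mathcal B+O(Y).
\end{equation*}
Applying this to the complementary arc as well, we obtain \eqref{eq:general}. \qed

\section{Proof of Theorem \ref{thm:lower}}
We first design a density with large discrepancy. We then place clusters of points at random according to this density, so that the pair counts are nearly correct. Finally, we remove the remaining errors by very small displacements.

It suffices to take $\eps\leq1/100$ and prove that $ND_N^*\geq(1-7\eps)H$, where $H:=H(N,K,F)$. We will choose a large integer $L$ in terms of $\eps$, and then $K_0$ in terms of $\eps$, $L$ and $r$. Implied constants may depend on $\eps$. They depend on $L$ and $r$ only when marked with the subscript $L$.

We dilate the circle to $\br/N\bz$ and write $|x|$ for the distance from a point $x$ of this circle to $0$. Thus $P_N(s)$ counts pairs at distance less than $s$. The elements of $\bz_N:=\bz/N\bz$ are called \emph{sites}. For real functions on $\bz_N$ we write
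\begin{equation*}
\langle g,g'\rangle:=\sum_jg(j)g'(j),\qquad R_g(d):=\sum_jg(j)g(j+d).
\end{equation*}
Let $N_3:=\floor{\eps N}$ and $\theta:=1-(1-2N_3/N)^2$. Choose integers $N_1$ and $N_2$ with
\begin{equation*}
|N_1-\theta N|\leq1,\qquad N_1+2N_2+2N_3=N,
\end{equation*}
and put $V:=N_1+4N_2+4N_3=2N-N_1$. Then $N_1$, $N_2$ and $N_3$ lie in $[\eps N/2,N/2]$, and $(2-5\eps)N\leq V\leq2N$.

Fix a smooth even function $\chi$ which equals $1$ on $[-1,1]$, vanishes outside $(-2,2)$ and is nonincreasing on $[0,\infty)$. Define
\begin{equation*}
\psi_Q(x):=\frac1N\sum_{k\in\bz}\chi\left(\frac kQ\right)e\left(\frac{kx}N\right).
\end{equation*}
By Poisson summation,
\begin{equation}
\psi_Q(x)\ll_A\frac QN\left(1+\frac{Q|x|}N\right)^{-A}\quad\text{ for }Q\geq1,\ A\geq2.
\label{eq:decay}
\end{equation}
Let $\kappa:=10^{-6}$ and $\psi:=\psi_{\kappa N}$. Then for every real $x$,
\begin{equation}
\psi(x)\ll(1+|x|)^{-4}\qquad\text{and}\qquad\sum_{d\in\bz_N}\psi(d-x)=1.
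\label{eq:psi}
\end{equation}

Our density will be $1+f$, where $f$ is given by the next lemma.

\begin{lemma}
There is a function $f:\bz_N\to[-1/2,1/2]$ with sum zero such that
\begin{equation}
\sum_{0\leq j<N/2}f(j)\geq(1-6\eps)H
\label{eq:fbig}
\end{equation}
and $R_f(d)=V\psi(d)-V\psi(d-N/2)+\Gamma(d)$, where
\begin{equation}
|\Gamma(d)|\leq F-2.9+O(N/K^3)\quad\text{ for }|d|\leq(1+\eps/2)K.
\label{eq:Gamma}
\end{equation}
\label{lem:density}
\end{lemma}
\begin{proof}
If $K\leq N/\log N$, let $h:=\floor{(1-\eps)N/K}$ and $Q:=hK^\eps$. Otherwise let $h:=0$ and $Q:=1/2$. In both cases $2Q\leq\kappa N$. Put
\begin{equation*}
\Lambda:=F-3+\frac{Vh}N,\qquad\beta:=\frac8{\pi^2}\sum_{k\leq1/\eps,\ k\text{ odd}}\frac1{k^2}\geq1-\eps.
\end{equation*}
For $k\geq1$ define the nonnegative numbers
\begin{equation*}
\begin{aligned}
T_1(k)&:=V\left(\chi\left(\frac k{\kappa N}\right)-\chi\left(\frac kQ\right)\right)\left(1-(-1)^k\right),\\
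T_2(k)&:=Vh\,\chi\left(\frac kQ\right)\one_{\{h\mid k\}},\qquad
T_3(k):=\frac{4N\Lambda}{\pi^2\beta k^2}\,\one_{\{k\leq1/\eps,\ k\text{ odd}\}}.
\end{aligned}
\end{equation*}
Their sum $T(k)$ vanishes for $k\geq2\kappa N$. The Rudin--Shapiro signs $a_n=\pm1$ satisfy $|\sum_{0\leq n<m}a_ne(nt)|\leq5\sqrt m$ for all $m$ and $t$ (see \cite{rudin}). Let $\zeta_k:=1$ for $k\leq\kappa\sqrt N$ and $\zeta_k:=a_{\floor{k/2}}$ otherwise, so that
\begin{equation}
\Bigg|\sum_{\kappa\sqrt N<k\leq y,\ k\text{ odd}}\zeta_ke(kt)\Bigg|\leq10\sqrt y.
\label{eq:RS}
\end{equation}
We take
\begin{equation*}
f(j):=\frac2N\sum_{k\geq1}\zeta_k\sqrt{T(k)}\,\sin\frac{2\pi kj}N,
\end{equation*}
which clearly has sum zero.

We first bound $|f|$. We have
\begin{equation}
\frac1N\sum_{k\geq1}\left(\sqrt{T(k)}-\sqrt{T_1(k)}\right)\leq\frac1N\sum_{k\geq1}\left(\sqrt{T_2(k)}+\sqrt{T_3(k)}\right)\ll K_0^{\eps-1/2},
\label{eq:T23}
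\end{equation}
so replacing $T$ by $T_1$ changes $f$ by less than $1/4$. On the odd integers, $\sqrt{T_1}$ is unimodal and at most $2\sqrt N$, so its total variation is at most $4\sqrt N$. After the replacement, the terms with $k\leq\kappa\sqrt N$ contribute at most $4\kappa$. The others contribute at most $80\sqrt{2\kappa}$, by \eqref{eq:RS} and partial summation. Hence $|f|\leq1/2$.

Next, $R_f(d)=\frac2N\sum_{k\geq1}T(k)\cos(2\pi kd/N)$. The contribution of $T_3$ is $\Lambda\rho(d)$, where $\rho(d)$ is a convex combination of the numbers $\cos(2\pi kd/N)$ with $k\leq1/\eps$. If $h=0$, then $\Gamma=(F-3)\rho$, and \eqref{eq:Gamma} holds. If $h>0$, then $T_2$ contributes $V\sum_{n=0}^{h-1}\psi_Q(d-nN/h)-Vh/N$. The term $n=0$ cancels against a term coming from $T_1$, and we find that
\begin{equation*}
\begin{aligned}
\Gamma(d)={}&(F-3)\rho(d)-\frac{Vh}N(1-\rho(d))\\
&+V\psi_Q\left(d-\frac N2\right)+V\sum_{n=1}^{h-1}\psi_Q\left(d-\frac{nN}h\right).
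\end{aligned}
\end{equation*}
Let $|d|\leq(1+\eps/2)K$. The second term is $O(hK^2/N^2)=O(1/\log N)$. Since $|d|\leq(1-\eps/2)N/h$ and $h\geq4$, we have
\begin{equation*}
\left|d-\frac N2\right|\geq\frac Nh,\qquad\left|d-\frac{nN}h\right|\geq\frac\eps2\min(n,h-n)\frac Nh.
\end{equation*}
By \eqref{eq:decay} with $A=3/\eps$, the last two terms are thus $O(N/K^3)$. This proves \eqref{eq:Gamma}.

Finally, for $1\leq k\leq2\kappa N$, summing a geometric series gives
\begin{equation*}
\sum_{0\leq j<N/2}\sin\frac{2\pi kj}N=\frac{N(1-(-1)^k)}{2\pi k}+O(1).
\end{equation*}
As $\sum_k\sqrt{T(k)}\ll N^{3/2}$, it follows that
\begin{equation*}
\sum_{0\leq j<N/2}f(j)=\frac2\pi\sum_{k\text{ odd}}\frac{\zeta_k\sqrt{T(k)}}k+O(\sqrt N).
\end{equation*}
The terms with $k>\kappa\sqrt N$ contribute $O(\sqrt N)$. To see this, replace $T$ by $T_1$ using \eqref{eq:T23}, and then sum by parts, noting that the partial sums of $\zeta_k/k$ over these $k$ are bounded by \eqref{eq:RS}. All other terms are nonnegative. Those with $k\leq1/\eps$ contribute at least
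\begin{equation*}
\frac2\pi\sum_k\frac{\sqrt{T_3(k)}}k=\frac12\sqrt{\beta N\Lambda}\geq\frac{1-4\eps}2\sqrt{NF+\frac{N(2N+F)}K}-O\left(\sqrt{N\log N}\right).
\end{equation*}
If $K<N/(\log N)^3$, then $\sqrt N\log N=o(H)$, and \eqref{eq:fbig} follows. Otherwise $Q\leq N^\eps(\log N)^3$. Since $T(k)\geq2V$ for odd $k$ with $\max(1/\eps,2Q)<k\leq\kappa\sqrt N$, these $k$ contribute at least a further
\begin{equation*}
\frac{\sqrt{2V}}\pi\left(\log\frac{\sqrt N}Q-O(1)\right)\geq\frac{1-5\eps}\pi\sqrt N\log N,
\end{equation*}
and again \eqref{eq:fbig} follows.
\end{proof}

The second lemma will be used to correct the pair counts. We call $J\subset\bz_N$ \emph{$c$-rich} if every nonzero $d\in\bz_N$ has at least $cN$ representations $d=j'-j$ with $j,j'\in J$. Removing at most $cN/4$ elements from a $c$-rich set leaves a $(c/2)$-rich set. For $A,B\subset\bz_N$, let
\begin{equation*}
\delta_s(A,B):=\#\{(j,j')\in A\times B:j'-j=s\}-\#\{(j,j')\in A\times B:j'-j=-s\}.
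\end{equation*}

\begin{lemma}
For all $c,C>0$ there is an $m_0=m_0(c,C)$ with the following property. Let $m$ be an integer with $m_0\leq m\leq N/m_0$, let $J$ be $c$-rich, and let $b_s$, $1\leq s<N/2$, be integers with
\begin{equation*}
\sum_{s\leq m}b_s^2\leq\frac{CN^2}m,\qquad\sum_{s>m}|b_s|\leq\frac{cN}{32}.
\end{equation*}
Then there are pairwise disjoint sets $A_1,B_1,A_2,B_2,\ldots\subset J$, with at most $cN/4$ elements in total, such that $\sum_n\delta_s(A_n,B_n)=b_s$ for $1\leq s<N/2$.
\label{lem:correct}
\end{lemma}
\begin{proof}
Put $b_{-s}:=-b_s$, $\ell:=\lceil32\sqrt C/c\rceil$ and $\gamma:=c^2/(1024C)$. We choose pairs $(A,B)$ one at a time from the unused elements of $J$, each time replacing $b_s$ by $b_s-\delta_s(A,B)$. We will use at most $cN/4$ elements, so the unused ones always form a $(c/2)$-rich set.

Let $E:=\{d:0<|d|\leq m,\ b_d\geq\ell\}$, and suppose that $\#E\geq\gamma m$. Then at least $\gamma cmN/2$ pairs $(j,j')$ of unused elements have $j'-j\in E$. By averaging, some interval of $m$ sites contains $j$ for at least $\gamma cm^2/2$ of these pairs. The corresponding $j'$ lie in an interval of $3m$ sites. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{kst}, a bipartite graph with at most $3m$ vertices on each side and no complete $\ell\times\ell$ subgraph has $O_\ell(m^{2-1/\ell})$ edges. So if $m_0$ is large, there are sets $A$ and $B$ of $\ell$ unused elements each with $B-A\subset E$. They are disjoint because $0\notin E$. No difference occurs more than $\ell$ times in $B-A$. Choosing $(A,B)$ therefore increases no $|b_s|$, and it lowers $\sum_{1\leq s\leq m}|b_s|$ by $\ell^2$.

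We repeat this step until $\#E<\gamma m$. The last sum was initially at most $\sqrt CN$, so this uses at most $2\sqrt CN/\ell\leq cN/16$ elements. By the Cauchy--Schwarz inequality, we are left with
\begin{equation*}
\sum_{s\geq1}|b_s|\leq\sqrt{\gamma C}\,N+\ell m+\frac{cN}{32}\leq\frac{3cN}{32},
\end{equation*}
provided that $m_0\geq32\ell/c$. We remove this remainder one unit at a time, using sets $A$ and $B$ with one element each. That takes at most $3cN/16$ further elements.
\end{proof}

We now construct the points. For $a=1,2,3$, cut the mass distribution $(N_a/N)(1+f)$ on the sites $0,\ldots,N-1$ into $N_a$ consecutive portions of mass one, splitting the mass at a site where necessary. This produces probability distributions $q_i$, of which $N_a$ are of \emph{type} $a$. Each is supported on $O(1)$ consecutive sites, and each site lies in at most six supports. Let $\phi$ be the uniform distribution on $\{0,\ldots,L-1\}$, and let $\xi_i$ be independent random sites with distributions $p_i:=q_i*\phi$. (Independent displacements of this kind are a standard device for point processes; see \cite{gab}.) The $i$th \emph{cluster} consists of
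\begin{itemize}
\item one point at $\xi_i$, if $i$ is of type 1;
\item two points at $\xi_i$, if $i$ is of type 2;
\item the two points $\xi_i-u_i$ and $\xi_i+v_i$, if $i$ is of type 3.
\end{itemize}
Here $0<u_i,v_i<\tau$, where $0<\tau<1/4$ is smaller than every nonzero number among $\norm{Nx_1},\ldots,\norm{Nx_r}$. For the moment we take $u_i=v_i$, with different values for different $i$. If $w_i$ is the size of the $i$th cluster, then
\begin{equation}
\sum_iw_iq_i=1+f,\qquad\sum_iw_i=N,\qquad\sum_iw_i^2=V.
\label{eq:weights}
\end{equation}
Every site carries $O_L(1)$ clusters, whatever the outcome.

Fix $s\in\{1,\ldots,K\}$, and let $P^0(s)$ be the pair count of this configuration. For $0\leq t\leq1$, put
\begin{equation*}
W_t(d):=\one_{\{|d|<s\}}+\frac t2\left(\one_{\{d=s\}}+\one_{\{d=-s\}}\right),\qquad g_t:=W_t*R_\phi.
\end{equation*}
The pairs inside clusters contribute $N-N_1$ to $P^0(s)$. An ordered pair of clusters $i\neq i'$ contributes $w_iw_{i'}W_t(\xi_{i'}-\xi_i)$, where $t=1$ if at least one of them is of type 3, and $t=0$ otherwise. This is also true when $s=N/2$. The types 1 and 2 account for the part $(1-2N_3/N)(1+f)$ of the first sum in \eqref{eq:weights}, and $R_{1+f}=N+R_f$. Summing over all $i,i'$ and subtracting the diagonal, we get
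\begin{equation*}
\E P^0(s)=N-N_1+\langle g_\theta,N+R_f\rangle-\sum_iw_i^2\langle g_{t_i},R_{q_i}\rangle,
\end{equation*}
where $t_i=1$ for type 3 and $t_i=0$ otherwise. Since $\sum_dg_\theta(d)=2s-1+\theta$, Lemma \ref{lem:density} gives
\begin{equation}
\begin{aligned}
\E P^0(s)-2sN={}&(\theta N-N_1)+\langle g_\theta,\Gamma\rangle-V\langle g_\theta,\psi(\cdot-N/2)\rangle\\
&+\sum_iw_i^2\left(\langle g_\theta,\psi\rangle-\langle g_{t_i},R_{q_i}\rangle\right).
\end{aligned}
\label{eq:mean}
\end{equation}

The function $R_\phi$ is a probability distribution, bounded by $1/L$ and supported on $|d|<L$. Hence $0\leq g_t\leq1$, with $g_t(d)=1$ for $|d|\leq s-L$ and $g_t(d)=0$ for $|d|\geq s+L$, and
\begin{equation}
|g_t(d)-g_{t'}(d')|\leq\frac{|d-d'|+1}L.
\label{eq:lip}
\end{equation}
We estimate the four terms on the right of \eqref{eq:mean} in absolute value. The first is at most $1$. The second is at most $2s(F-2.9)+O(N/K^2)$ by \eqref{eq:Gamma}, as $L\leq\eps K/2$. By \eqref{eq:psi}, the third is $O(N^{-2})$ if $s\leq0.49N$. For larger $s$ it is at most $V(1+O(1/L))\leq2.1N\leq4.3s$, by \eqref{eq:psi} and \eqref{eq:lip}. In the fourth term, both inner products equal $g_0(0)+O(1/L)$. If $s>2L$, then $g_t=1$ on $|d|\leq s/2$, and both equal $1+O(s^{-3})$. Altogether,
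\begin{equation}
\left|\E P^0(s)-2sN\right|\leq(2F-1)s+2+\eta_s
\label{eq:meanbound}
\end{equation}
with integers $\eta_s\geq0$ such that $\eta_s\ll N/L$ for $s\leq2L$ and $\eta_s\ll N/s^2$ for $s>2L$. In particular, $\eta_s=0$ if $s=N/2$, and there is a $C_1$ depending only on $\eps$ such that
\begin{equation}
\sum_{s\leq2L}\eta_s^2\leq\frac{C_1N^2}{2L},\qquad\sum_{s>2L}\eta_s\leq\frac{C_1N}L.
\label{eq:eta}
\end{equation}
Here and below, sums over $s$ are restricted to $s\leq K$.

Next we insert the prescribed points. For each $n\leq r$, choose a different cluster of type 1 whose $q_i$ is supported within distance $O_L(1)$ of $Nx_n$, and move its point to $Nx_n$. The new pair counts satisfy $P^1(s)=P^0(s)+O_L(1)$. Put
\begin{equation*}
Z_s:=\left|P^1(s)-\E P^0(s)\right|+2,\qquad\eta_s':=\lceil\max(0,Z_s-s)\rceil\leq Z_s\one_{\{Z_s>s\}}.
\end{equation*}
By \eqref{eq:meanbound}, we have
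\begin{equation}
\left|P^1(s)-2sN\right|\leq2sF+\eta_s+\eta_s'.
\label{eq:excess}
\end{equation}

McDiarmid's inequality \cite{mcd} concerns a function of at most $N$ independent variables which changes by at most $D$ when one variable is changed. It states that such a function deviates from its mean by more than $y$ with probability at most $2\exp(-2y^2/(ND^2))$. Moving one $\xi_i$ within the support of $p_i$ changes $P^0(s)$ by $O_L(1)$, uniformly in $s$. Therefore $\E Z_s^4\ll_LN^2$, and for every $m\geq1$,
\begin{equation*}
\E\sum_{s\leq m}(\eta_s')^2\ll_LmN,\qquad\E\sum_{s>m}\eta_s'\leq\sum_{s>m}\frac{\E Z_s^4}{s^3}\ll_L\frac{N^2}{m^2}.
\end{equation*}

Let $Y_j$ be the number of clusters of type 3 at the site $j$, and let $J:=\{j:Y_j>0\}$. Each $Y_j$ is a sum of independent indicators with mean $\mu_j\in[\eps/4,1]$, so $\E Y_j^4\leq15$. For $j\neq j'$ and $L\geq8/\eps$, the bound $p_i\leq1/L$ gives
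\begin{equation*}
\E Y_jY_{j'}\geq\mu_j(\mu_{j'}-1/L)\geq\eps^2/32.
\end{equation*}
By the Cauchy--Schwarz inequality, $j$ and $j'$ both lie in $J$ with probability at least $2c$, where $c:=(\eps^2/32)^2/30$. Changing one $\xi_i$ alters the number of representations of a given difference by at most $2$. McDiarmid's inequality and a union bound now show that $J$ is $c$-rich with probability $1-o(1)$.

Since $c$ and $C_1$ depend only on $\eps$, we can fix $L$ so large that, in addition to the earlier requirements, $2L\geq m_0(c,C_1)$ and $C_1/L\leq c/32$. Let $m:=\lfloor C_2\sqrt N\rfloor$. If $C_2$ and then $C_3$ are large in terms of $\eps$, $L$ and $r$, Markov's inequality shows that
\begin{equation}
\sum_{s\leq m}(\eta_s')^2\leq\frac{C_3N^2}m,\qquad\sum_{s>m}\eta_s'\leq\frac{cN}{64}
\label{eq:etaprime}
\end{equation}
with probability at least $1/2$. If $K=N/2$, then also $\eta'_{N/2}=0$ with probability $1-o(1)$. We fix an outcome for which all of this holds and $J$ is $c$-rich.

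By \eqref{eq:excess}, there are integers $b_s$ and $b_s'$ with $|b_s|\leq\eta_s$ and $|b_s'|\leq\eta_s'$ such that
\begin{equation}
\left|P^1(s)+2(b_s+b_s')-2sN\right|\leq2sF\quad\text{ for }s=1,\ldots,K.
\label{eq:target}
\end{equation}
Put $b_s=b_s'=0$ for $s>K$, and note that both vanish for $s=N/2$. In view of \eqref{eq:eta}, we may apply Lemma \ref{lem:correct} to $J$ and $(b_s)$, with parameters $c$, $C_1$ and $2L$. In view of \eqref{eq:etaprime}, we may apply it again to the unused part of $J$ and $(b_s')$, with parameters $c/2$, $C_3$ and $m$. Together, the two applications give pairwise disjoint sets $A_1,B_1,A_2,B_2,\ldots\subset J$ with
\begin{equation}
\sum_n\delta_s(A_n,B_n)=b_s+b_s'\quad\text{ for }1\leq s<N/2.
\label{eq:AB}
\end{equation}

It remains to choose new values of $u_i$ and $v_i$ in $(0,\tau)$. Identify each $j\in J$ with one cluster of type 3 at $j$. List the clusters of type 3 in the order $A_1,B_1,A_2,B_2,\ldots$, followed by all the others, and let $u_i$ increase strictly along this list. Form a second list by interchanging the blocks $A_n$ and $B_n$ for every $n$, keeping the order within blocks, and let $v_i$ increase strictly along the second list.

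By the choice of $\tau$, this can affect the count at $s$ only through two clusters $i,i'$ of type 3 with $\xi_{i'}-\xi_i=s$. If $s=N/2$, all four pairs of points between them are counted, as before. If $s<N/2$, the number of these pairs at distance less than $s$ was $2$, and it is now
\begin{equation*}
1+\one_{\{u_{i'}>u_i\}}+\one_{\{v_{i'}<v_i\}}.
\end{equation*}
This equals $3$ if $(i,i')\in A_n\times B_n$ for some $n$, it equals $1$ if $(i,i')\in B_n\times A_n$ for some $n$, and it equals $2$ otherwise. By \eqref{eq:AB}, the final configuration has $P_N(s)=P^1(s)+2(b_s+b_s')$. So \eqref{eq:Fcond} follows from \eqref{eq:target}.

Finally, every point of the $i$th cluster lies within distance $O_L(1)$ of the support of $q_i$. By \eqref{eq:weights} and \eqref{eq:fbig}, the number of points in $[0,N/2)$ is
\begin{equation*}
\sum_{0\leq j<N/2}(1+f(j))+O_L(1)\geq\frac N2+(1-7\eps)H.
\end{equation*}
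Scaling back to $[0,1)$ and listing $x_1,\ldots,x_r$ first, we obtain Theorem \ref{thm:lower}. \qed

\end{document}
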